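# Strangeness production counts string clusters: an analytic treatment of the system-size dependence in A+A collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string percolation model of strangeness enhancement, so far evaluated by simulation, is reduced to closed formulas with proven error bounds. Every cluster lacks between 0.25 and 0.305 $s\bar s$ pairs, whatever its size. The model therefore obeys a core–corona law whose corona fraction is essentially the number of clusters per covered area. For a large uniform system the suppression factor is obtained to $\pm0.04$ at all densities, and at least 82% of the enhancement arises below the percolation threshold. In the same setting the scaled variance of relative strangeness never reaches its p+p value, so the expected rise of fluctuations is absent. The formulas for light nuclei agree with C+C and Si+Si data at $\sqrt{s_{NN}}=17.3$ GeV without refitting.

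## 1 Introduction

Nuclear collisions yield more strange hadrons per pion than p+p collisions do. At the top SPS energy most of this increase occurs below about 60 participants [1]. NA61/SHINE has since found that Be+Be resembles p+p while Ar+Sc approaches Pb+Pb. This "onset of fireball" is still regarded as unexplained [2,3].

Statistical models attribute the increase to the fading of canonical suppression [4]. With a single volume it fades too early [1,5]. Current descriptions therefore use a fitted correlation volume [6], causally connected clusters [7], or a superposition of an equilibrated core and a corona of NN collisions [8]. In the last of these the two-component form is a postulate, and the corona is defined by a cut on the density or on the number of collisions.

Höhne, Pühlhofer and Stock [9] obtained the hadronizing volumes from the percolation of strings, and their simulation reproduced the NA49 data. Two expectations accompany this picture. One is that the percolation transition triggers the grand-canonical abundances [10]. The other is that the spread of cluster sizes raises the fluctuations of relative strangeness at intermediate density [9], as argued for other observables in [11]. To my knowledge neither has been decided analytically.

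In this Letter the model of [9] is treated with two-sided bounds that hold for any density profile and on both sides of the threshold. The core–corona form is derived from it, and both expectations are shown to fail in a large uniform system.

Several ingredients are known. A very large canonical volume lacks a quarter of a pair [12]. Counting clumps of discs by local patterns is classical [13], as is the property of spanning trees used below [14]. The new step is to combine the near constancy of the deficit with such counts, which removes the need for the cluster-size distribution. All calculated numbers are evaluations of the displayed formulas.

## 2 The model

The two steps of [9] are kept:

- overlapping strings merge into clusters (percolation part);
- each cluster decays independently with zero net strangeness (hadronization part).

**Percolation part.** Strings are discs of radius $r$. I take their centres to form a Poisson process of density $n(x)$ with mean total number $N$. Write $n(B)$ for the integral of $n$ over a region $B$, and $B(x,r)$ for a disc. Given centres at prescribed points, $B$ contains no other centre with probability $e^{-n(B)}$ [15].

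Let $N_c$ be the number of clusters, $N_1$ the number of isolated strings, and $U$ the covered area in units of $\pi r^2$. Then

$$\langle U\rangle=\int\frac{d^2x}{\pi r^2}\left[1-e^{-n(B(x,r))}\right],\qquad \langle N_1\rangle=\int d^2x\,n(x)\,e^{-n(B(x,2r))},\tag{1}$$

$$N-\frac12\iint_{|x-y|\le2r}d^2x\,d^2y\;n(x)n(y)\,e^{-n(\Lambda_{xy})}\le\langle N_c\rangle\le\int d^2x\,n(x)\,e^{-n(H_x)}.\tag{2}$$

Here $H_x$ is the left half of $B(x,2r)$, and $\Lambda_{xy}$ is the set of points closer than $|x-y|$ to both $x$ and $y$.

The upper bound holds because $H_x$ is empty for the leftmost centre of each cluster. For the lower bound, join the centres of each cluster by their minimal spanning tree. The number of links is the number of strings minus $N_c$. Every link has an empty $\Lambda_{xy}$, since otherwise it would be the longest side of a triangle and could be replaced [14].

The area of $\Lambda_{xy}$ is $\gamma\pi|x-y|^2$, with $\gamma=2/3-\sqrt3/2\pi=0.3910$. Put $k=\langle N_c\rangle/N$ and $g(x)=(1-e^{-x})/x$. For a large system of uniform density $\rho=\pi r^2n$ one finds $\langle U\rangle/N=g(\rho)$, $\langle N_1\rangle/N=e^{-4\rho}$ and

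$$k_-\equiv\max\left\{e^{-4\rho},\;1-\frac{1-e^{-4\gamma\rho}}{2\gamma}\right\}\le k\le e^{-2\rho}.\tag{3}$$

**Hadronization part.** Let $z$ be the grand-canonical number of $s$ quarks in a cluster. As in [9], $z=z_0A_c/\pi r^2$ for a cluster of area $A_c$, so $z\ge z_0$. With Boltzmann statistics,

$$z_0=\frac{3V_0}{\pi^2}\,m_s^2T\,K_2(m_s/T).$$

At $T=160$ MeV the two parameter sets of [9] are $(m_s,V_0)=(280\text{ MeV},4.2\text{ fm}^3)$ and $(150\text{ MeV},3\text{ fm}^3)$. They give $z_0=0.79$ and $0.81$, which explains why both fit. I use $z_0=0.8$ unless stated otherwise.

The probability of $\nu$ pairs is proportional to $z^{2\nu}/(\nu!)^2$ [4,12]. Its mean is $z\eta(z)$ and its variance is $v(z)$, where

$$\eta(z)=\frac{I_1(2z)}{I_0(2z)},\qquad v(z)=z^2(1-\eta^2).\tag{4}$$

The function $\eta$ is increasing. The number of missing pairs, $d(z)=z(1-\eta)$, satisfies

$$\tfrac14<d(z)<\delta\equiv0.3046\qquad\text{for all }z\ge0.4.\tag{5}$$

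To prove this, note that the Bessel recurrences give

$$d'=1-4d+2d^2/z.\tag{6}$$

At $d=1/4$ the right side is positive, and $d(0.4)=0.2516$. This gives the lower bound.

At any stationary point $d''=-2d^2/z^2<0$, so $d$ has at most one such point, a maximum. Since $d(0.85)=0.304445$ and $d'(0.85)>0$, we have $d<\delta$ up to $z=0.85$. For $z\ge0.85$ the right side of (6) is negative at $d=\delta$, so this level is never reached.

For one string, $\eta_0=\eta(z_0)=0.61990$ and $d_0=d(z_0)=0.30408$.

**Combining the two parts.** The strangeness-to-pion ratio is $E_s=a\bar\eta$, where $\bar\eta=\langle\sum_cz_c\eta(z_c)\rangle/\langle\sum_cz_c\rangle$ is the volume-weighted mean over clusters. Since $\sum_cz_c=z_0U$, this is identically

$$E_s=f\,E_s^{pp}+(1-f)\,a,\qquad f=\frac{\langle\sum_cd(z_c)\rangle}{d_0\langle U\rangle},\tag{7}$$

with $E_s^{pp}=a\eta_0$. An isolated string has $d=d_0$, and every other cluster obeys (5). Hence

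$$\boxed{\;\frac{0.822\langle N_c\rangle+0.178\langle N_1\rangle}{\langle U\rangle}\le f\le\frac{1.002\langle N_c\rangle-0.002\langle N_1\rangle}{\langle U\rangle}\;}\tag{8}$$

This is the main result. Equation (7) is the core–corona formula, and (8) identifies its corona fraction: each cluster, however large, acts approximately as one corona string.

The Poisson assumption is not used in (7) and (8). They also hold for correlated strings, and for any other rule giving $z_c\ge z_0$ if $U$ is read as $\sum_cz_c/z_0$. For Poisson strings, (1) and (2) turn them into explicit integrals.

At uniform density,

$$\frac{0.822\,k_-+0.178\,e^{-4\rho}}{g(\rho)}\le f\le\frac{1.002\,e^{-2\rho}}{g(\rho)},\qquad\bar\eta=1-0.3801f.\tag{9}$$

| $\rho$ | 0.1 | 0.2 | 0.4 | 0.6 | 0.8 | 1.128 | 2 |
|---|---|---|---|---|---|---|---|
| $\bar\eta\ge$ | 0.672 | 0.718 | 0.792 | 0.847 | 0.888 | 0.933 | 0.983 |
| $\bar\eta\le$ | 0.685 | 0.741 | 0.830 | 0.900 | 0.957 | 0.994 | 1 |

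*Table 1. The bounds (9), rounded outwards.*

The two curves are furthest apart near $\rho=0.92$, where they differ by 0.078. Their mean thus gives $\bar\eta$ to within 0.04 at every density.

The percolation threshold is known numerically to be $\rho_c=1.128$ [16]. There (9) gives $f<0.176$, so **at least 82% of the enhancement is present before the strings percolate**. Moreover $f(0.35)>1/2>f(0.46)$, so the half-way point lies near one third of $\rho_c$.

## 3 Comparison with experiment

The rise of $E_s$ takes place among light nuclei, for which a Gaussian profile is a reasonable approximation. Let $n(x)=(N/2\pi w^2)\,e^{-x^2/2w^2}$ and define

$$\epsilon=r^2/w^2\le1,\qquad m=N\epsilon,\qquad\kappa=e^{-\epsilon/4},\qquad G(x)=\int_0^1g(xu)\,du.$$

The density at the centre is $\rho=m/2$. The following bounds include all finite-size effects:

$$1-\frac{1-g(2\gamma m)}{2\gamma}\le k\le1-e^{-0.361\epsilon}\left[1-g(me^{-0.64\epsilon})\right],\tag{10}$$

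$$G(m/2)\le\frac{\langle U\rangle}N\le1-\kappa\left[1-G(\kappa m/2)\right],\qquad\frac{\langle N_1\rangle}N\ge e^{-m}.\tag{11}$$

Their derivation rests on two facts. First, $n(x)/n(0)$ is uniformly distributed on $(0,1)$ when $x$ has the distribution $n/N$. Second, for a region $B$ with area $|B|$, centroid $y$ and mean square radius $s^2$ about $y$, Jensen's inequality gives

$$n(B)\ge|B|\,n(y)\,e^{-s^2/2w^2}.\tag{12}$$

*Upper bound on $k$.* The centroid $y$ of $H_x$ is displaced from $x$ by $8r/3\pi$, and $s^2=(2-64/9\pi^2)r^2$. Thus $n(H_x)\ge me^{-0.64\epsilon}n(y)/n(0)$. Insert this into $N-\langle N_c\rangle\ge\int n\,[1-e^{-n(H_x)}]$ and integrate over $y$. Symmetrizing under $y\to-y$ replaces $n(x)$ by $n(y)\,e^{-32\epsilon/9\pi^2}$ times a hyperbolic cosine, which is at least 1.

*Lower bound on $k$.* For two centres with midpoint $y$ and separation $\xi$, the product of the densities is $n(y)^2e^{-\xi^2/4w^2}$. The region $\Lambda$ has centroid $y$ and

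$$s^2=\frac{6\pi-9\sqrt3}{8\pi-6\sqrt3}\,\xi^2<0.222\,\xi^2.$$

Substitute $q=4w^2(1-e^{-\xi^2/4w^2})$. From $\sinh x\le xe^{x^2/6}$ and $\xi^2\le4w^2$ one has $q\le\xi^2e^{-0.111\xi^2/w^2}$, so (12) gives $n(\Lambda)\ge\gamma\pi q\,n(y)$. The term subtracted in (2) is therefore at most

$$\frac\pi2\int d^2y\,n(y)^2\int_0^{4r^2}dq\,e^{-\gamma\pi q\,n(y)}=N\,\frac{1-g(2\gamma m)}{2\gamma}.$$

*Bounds on $U$ and $N_1$.* The function $\mu(x)=n(B(x,r))$ is a local average of $\pi r^2n$. Concavity of $1-e^{-\mu}$ gives the lower bound on $U$. For the upper bound, use $\int\mu=\pi r^2N$, the monotonicity of $\mu-1+e^{-\mu}$, and $\mu\ge\kappa\pi r^2n$ from (12). Finally, two strings overlap with probability $1-e^{-\epsilon}\le\epsilon$, and Jensen's inequality in (1) gives the bound on $N_1$.

To compare with data, I assign one string to each NN collision and use the optical Glauber model. For Gaussian nuclei with mass numbers $A_1,A_2$ and rms radius $R$, averaged over $b<b_{\max}$, it gives

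$$w^2=\frac{R^2}6,\qquad N=\frac{3\sigma A_1A_2}{4\pi R^2}\;g\!\left(\frac{3b_{\max}^2}{4R^2}\right).\tag{13}$$

I take $\sigma=32$ mb and charge radii for $R$, with the mean of $^7$Be and $^9$Be for Be+Be. The values $r=0.3$ fm and $a=0.18$ are those of [9]. The cuts $b_{\max}$ are from [1] for C+C and Si+Si and are my choice otherwise.

| System | $R$ (fm) | $b_{\max}$ (fm) | $m$ | $f$ | $E_s$, bounds | $E_s$, data |
|---|---|---|---|---|---|---|
| p+p | | | | 1 | 0.112 | |
| Be+Be | 2.58 | 2.2 | 0.45 | 0.81–0.87 | 0.120–0.125 | |
| C+C | 2.47 | 2.0 | 1.26 | 0.56–0.70 | 0.132–0.142 | $0.140\pm0.016$ |
| O+O | 2.70 | 2.2 | 1.57 | 0.49–0.64 | 0.136–0.147 | |
| Si+Si | 3.12 | 2.6 | 2.66 | 0.29–0.51 | 0.145–0.160 | $0.161\pm0.018$ |

*Table 2. Results of (7), (8), (10) and (11) at the mean $N$ of (13). The data are $E_s=[\langle\Lambda\rangle+2\langle K^++K^-\rangle]/\tfrac32\langle\pi^++\pi^-\rangle$, formed from the yields of [1] with their systematic errors. The bounds do not include the uncertainty of the Glauber input.*

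Both measurements are reproduced within their errors, and O+O is a prediction. C+C has acquired 30–44% of the full enhancement, although its central density of 0.63 is far below $\rho_c$. Be+Be lies only 8–12% above p+p, with no threshold needed to keep it there.

The bounds also expose a limit of the model. With these parameters no system can exceed Be+Be by more than a factor 1.5. Across the SPS energies, the measured $K^+$ yield per wounded nucleon grows by a factor 1.8–2.3 from Be+Be to Ar+Sc, while the pion yield per wounded nucleon changes by 7–19% [3]. To the extent that $K^+/\pi$ represents $E_s$, this step is at or beyond the limit.

## 4 Further applications of the model

**Other energies.** Changing $V_0$, $T$ or $m_s$ only changes $z_0$. For every $z_0\ge0.4$, equations (3), (5) and (7) give $f\le4\delta e^{-2\rho}/g(\rho)$, and hence $f(\rho_c)<0.213$. At least 78% of the enhancement thus precedes the threshold whenever p+p reaches 38% or more of the grand-canonical abundance. This covers the RHIC parameters of [9].

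**Fluctuations.** Place a fixed number $N$ of strings independently and uniformly on a square torus at density $\rho$, and let $N\to\infty$. The local averages used below then tend to their Poisson values. Let $S$ be the number of $s\bar s$ pairs in an event, $Z=\sum_cz_c$, and

$$\omega=\frac{\mathrm{Var}(S-\bar\eta Z)}{\langle S\rangle}.$$

If the pion number is Poissonian with mean proportional to $Z$, the usual ratio measure is $\nu_{\rm dyn}=(\omega-1)/\langle S\rangle$. A single string has $\omega_0=v(z_0)/z_0\eta_0=0.79461$. I shall prove that

$$\boxed{\;\limsup_{N\to\infty}\omega<\omega_0\quad\text{for every }\rho>0\;}\tag{14}$$

Put $\beta=fd_0$ and $Y=\beta U-\sum_cd(z_c)$, which is the mean of $S-\bar\eta Z$ at fixed geometry. Then $\mathrm{Var}(S-\bar\eta Z)=\langle\sum_cv(z_c)\rangle+\mathrm{Var}\,Y$. We must therefore show that $\mathrm{Var}\,Y$ is smaller than

$$Q=\Big\langle\sum_c\left[\omega_0z_c\eta(z_c)-v(z_c)\right]\Big\rangle.$$

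It is convenient to use

$$W=g(\rho)-e^{-2\rho}=\rho\int_0^2\min(x,1)\,e^{-\rho x}dx\ge\tfrac32\rho\,e^{-11\rho/9},$$

where the last step is Jensen's inequality.

*Step 1: the canonical term.* For $z\ge0.8$,

$$h\equiv v-z/2\le0.037,\qquad|d'|\le1/16.\tag{15}$$

Indeed, $h=2zd-d^2-z/2=-zd'/2$. By (5), $h\le0.1092z-0.09278$, which is below 0.037 for $z\le1.185$. Beyond that point $zh'=d^2-h(4z-4d-1)$ is negative at $h=0.037$, so this level is never reached. The two bounds on $h$, used below and above $z=1.19$ respectively, give $-d'\le1/16$. On the rising branch of $d$, equation (6) gives $d'\le d'(0.8)<0.015$.

An isolated string contributes nothing to $Q$. By (5) and (15), any other cluster contributes at least $0.29461(z-z_0)-0.0434$. With (3),

$$Q/N\ge0.2356\,W-0.0434\,(e^{-2\rho}-e^{-4\rho}).\tag{16}$$

*Step 2: the geometric term.* Use the Efron–Stein decomposition [17] of $Y$ into orthogonal parts depending on exactly $i$ positions, with total variances $V_i$. Translation invariance gives $V_1=0$. The mean conditional variances with respect to the individual positions add up to $\sum_iiV_i\ge2\,\mathrm{Var}\,Y$. Each is at most $\langle\Delta^2\rangle$, where $\Delta$ is the change of $Y$ on adding the last string. Hence

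$$\mathrm{Var}\,Y\le\tfrac12N\langle\Delta^2\rangle.\tag{17}$$

Suppose the added string touches $j$ clusters and increases $U$ by $u\le1$. Put $\ell=\max(j-1,0)$. There are three cases.

- For $j=0$, which has probability $e^{-4\rho}$, we have $u=1$ and $\Delta=-(1-f)d_0$. Here $0\le1-f\le2.36\rho$, because $\eta$ increases and (9) holds with $k_-\ge1-2\rho$.
- For $j=1$, equation (15) gives $|\Delta|\le(\beta+0.05)u$.
- For $j\ge2$, equation (5) gives $0<\Delta\le\beta u+\delta\ell+0.0546$.

Since $\langle u\rangle=e^{-\rho}$, it follows that

$$\langle\Delta^2\rangle\le0.515\rho^2e^{-4\rho}+(\beta+0.05)^2(e^{-\rho}-e^{-4\rho})+(0.72\beta+0.13)\langle\ell\rangle+0.093\langle\ell(\ell-1)\rangle.\tag{18}$$

In addition, $\beta\le\delta k/g(\rho)\le b\equiv\delta e^{-3\rho/2}$.

*Step 3: the moments of $\ell$.* Put the added string at the origin, and represent each touched cluster by its centre $y$ nearest to the origin. Different representatives are more than $2r$ apart. For each of them the lens $B(y,2r)\cap B(0,|y|)$ is empty.

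Let $L(t)$ be the area of this lens in units of $\pi r^2$, with $t=y^2/r^2$. It equals $t$ for $t\le1$. It increases with $t$, because the lenses are nested when $y$ is held fixed. Elementary geometry gives $L(4/3)=14/9-2/(\sqrt3\pi)>1.188$ and $L(4)=4\gamma>1.564$. Subtracting the probability of $j\ge1$ from the bound on $\langle j\rangle$ yields

$$\langle\ell\rangle\le\rho\int_1^4\left(e^{-\rho L(t)}-e^{-\rho t}\right)dt.\tag{19}$$

For three independent uniform points in a unit disc, the probabilities that one, two or three specified pairs lie within unit distance are the hard-disc cluster integrals [18]

$$q_1=1-\frac{3\sqrt3}{4\pi},\qquad q_2=1-\frac{\sqrt3}\pi-\frac5{6\pi^2},\qquad q_3=1-\frac{3\sqrt3}{2\pi}+\frac1{\pi^2}.$$

Counting pairs of points in $B(0,2r)$ that are more than $2r$ apart gives $\int_1^4(t-L)\,dt=8(1-q_1)=3.308$. I claim that

$$\langle\ell\rangle\le W\min\{1,\;2.206\,\rho e^{2\rho/9}\}.\tag{20}$$

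The second alternative follows from $\langle\ell\rangle\le3.308\rho^2e^{-\rho}$ and the lower bound on $W$.

For the first, bound $e^{-\rho L}$ by its chord on $1\le L\le4\gamma$. This gives

$$\langle\ell\rangle\le\rho\left(0.887e^{-\rho}+2.113e^{-1.564\rho}\right)-e^{-\rho}+e^{-4\rho}.$$

Subtract this from $W$, multiply by $e^{2\rho}/\rho$, and expand the growing exponentials. The result is at least

$$\frac{1-e^{-2\rho}}\rho-\left(0.5+0.142\rho-0.147\rho^2-0.122\rho^3\right).$$

The omitted terms are positive, because $2^i-1+i>i(i-1)(0.887+2.113\cdot0.436^{\,i-2})$ for $i\ge6$. The polynomial never exceeds 0.54 and is negative for $\rho\ge1.5$. The first term exceeds 0.63 for $\rho\le1.5$. This proves (20).

For the second moment, use $\ell(\ell-1)\le2\binom j3$. Three points in $B(0,2r)$ are mutually more than $2r$ apart with probability $1-3q_1+3q_2-q_3=0.05887$. The outermost of them then has $t\ge4/3$, and its lens must be empty. Thus

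$$\langle\ell(\ell-1)\rangle\le2\cdot\frac{(4\rho)^3}6\cdot0.058874\,e^{-1.188\rho}\le1.256\,\rho^3e^{-1.188\rho}.\tag{21}$$

*Step 4: comparison.* By (16)–(21), it suffices to show that $T_1+\dots+T_5<0.471$, where

$$T_1=0.344\,\rho e^{-25\rho/9},\qquad T_2=(b+0.05)^2\,\frac{e^{-\rho}-e^{-4\rho}}W,$$

$$T_3=(0.72b+0.13)\min\{1,\;2.206\,\rho e^{2\rho/9}\},$$

$$T_4=\frac{0.117\,\rho^3e^{-1.188\rho}}W,\qquad T_5=0.087\,\frac{e^{-2\rho}-e^{-4\rho}}W.$$

Each term is easily bounded on an interval.

- $T_1$ and $T_3$ have single maxima, at $\rho=0.36$ and $\rho\approx0.4135$.
- $T_2$ and $T_5$ decrease. Each fraction is a ratio of Laplace transforms whose weights have a ratio that does not decrease with $x$.
- For $\rho\le1.5$, use $T_4\le0.078\rho^2e^{0.035\rho}$. For larger $\rho$, use that $\rho W$ increases and that $\rho^4e^{-1.188\rho}$ peaks at $\rho=3.367$.

| $\rho$ | $T_1$ | $T_2$ | $T_3$ | $T_4$ | $T_5$ | Sum |
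|---|---|---|---|---|---|---|
| 0–0.08 | 0.023 | 0.252 | 0.059 | 0.001 | 0.116 | 0.451 |
| 0.08–0.18 | 0.038 | 0.186 | 0.123 | 0.003 | 0.101 | 0.451 |
| 0.18–0.3 | 0.045 | 0.128 | 0.191 | 0.008 | 0.085 | 0.457 |
| 0.3–0.5 | 0.046 | 0.084 | 0.249 | 0.020 | 0.069 | 0.468 |
| 0.5–1 | 0.043 | 0.043 | 0.234 | 0.081 | 0.049 | 0.450 |
| 1–1.5 | 0.022 | 0.010 | 0.179 | 0.185 | 0.021 | 0.417 |
| 1.5–2 | 0.009 | 0.004 | 0.154 | 0.248 | 0.009 | 0.424 |
| 2–2.5 | 0.003 | 0.002 | 0.141 | 0.284 | 0.004 | 0.434 |
| above 2.5 | 0.001 | 0.001 | 0.136 | 0.306 | 0.002 | 0.446 |

*Table 3. Upper bounds valid throughout each interval.*

Every sum is below 0.471, which completes the proof of (14). At $\rho_c$ the same estimates give $\omega<0.71$. The spread of cluster sizes does add fluctuations, as anticipated in [9], but the narrowing of the canonical distribution in larger clusters always outweighs them.

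**Slope at the threshold.** For a Poisson number of strings, the derivative of an average with respect to $n$ is the integrated mean effect of one added string [15]. The bounds on $\Delta$ and $\langle\ell\rangle$ then give, for a large system,

$$\frac{d\bar\eta}{d\rho}=\frac{\langle\Delta\rangle}{z_0(1-e^{-\rho})}\le\frac{(b+0.05)(e^{-\rho}-e^{-4\rho})+0.36\,W}{z_0(1-e^{-\rho})}.\tag{22}$$

This is bounded at all densities and is below 0.40 at $\rho_c$. Expanding the upper bound in (8) shows that the slope at $\rho=0$ is at least 0.56. The enhancement curve is therefore flatter at the percolation threshold than at its start.

## 5 Summary

In the string percolation model the missing strangeness counts clusters, at 0.25 to 0.305 pairs each. This yields the core–corona formula with a calculable corona fraction. It also replaces the simulation by explicit bounds, which take closed form for uniform and Gaussian profiles and agree with the C+C and Si+Si data.

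In a large uniform system the percolation transition produces no step in the mean strangeness yield, and the scaled variance stays below its p+p value. Within this model the onset of fireball should therefore not be identified with that transition.

These statements concern the total strangeness in the model of [9]. The fluctuation theorem is proved for $z_0=0.8$ and uniform density, and its extension to finite nuclear profiles remains open. Multi-strange hadrons are not treated, nor is the $\phi$ meson, which canonical suppression of open strangeness does not explain [8].
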